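\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{im}}

\title[Small sub-Riemannian balls via exact penalization]{Topology of small sub-Riemannian balls via exact penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Rizzi and Rovelli: under an index condition on the minimizers of the nilpotent approximation, small closed sub-Riemannian balls are topological balls bounded by Lipschitz spheres, and small open balls are diffeomorphic to $\R^n$. The proof replaces the endpoint constraint by an exact penalty. This expresses the rescaled distance as a minimum of uniformly Lipschitz functions. Neither nonsmooth analysis nor the convergence theorem for rescaled distances is needed.
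\end{abstract}

\maketitle

\section{Introduction and statement}

Near a point of a Riemannian manifold, normal coordinates turn the distance from that point into the Euclidean norm, and the topology of small balls can be read off at once. Sub-Riemannian manifolds have no such coordinates, and Montgomery \cite[Section~10.3]{Montgomery} asked whether their small balls are nevertheless topological balls.

Baryshnikov \cite{Baryshnikov} treated distributions of step two by following the distance along a contracting flow. Recently, Rizzi and Rovelli \cite{RR} gave a positive answer in any step, under a second-order condition on the nilpotent approximation. The purpose of this note is to prove their result, in full generality, by a simpler argument.

Throughout, $X_1,\ldots,X_m$ is a bracket-generating family of smooth vector fields, possibly of nonconstant rank, on a connected manifold $M$ of dimension $n\geq1$, and $d$ is its Carnot--Carath\'eodory distance. We fix $q_0\in M$ and privileged coordinates at $q_0$. The open ball, closed ball and sphere with center $q_0$ and radius $\varepsilon$ are the sets $B_{q_0}(\varepsilon)$, $\overline B_{q_0}(\varepsilon)$ and $S_{q_0}(\varepsilon)$ where $d(q_0,\cdot)$ is $<\varepsilon$, $\leq\varepsilon$ and $=\varepsilon$, respectively. Their Euclidean counterparts of radius one are $B^n$, $\overline B^n$ and $S^{n-1}$. The remaining terminology is explained in Section~\ref{sec:prelim}.

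\begin{theorem}[{\cite[Theorem~1.1]{RR}}]\label{thm:main}
Suppose that, in the nilpotent approximation at $q_0$, the Morse index exceeds the corank for each nonconstant abnormal length-minimizer issuing from $0$. Then there is $\varepsilon_*>0$ such that, whenever $0<\varepsilon\leq\varepsilon_*$, the pair $(\overline B_{q_0}(\varepsilon),S_{q_0}(\varepsilon))$ is homeomorphic to $(\overline B^n,S^{n-1})$, and $B_{q_0}(\varepsilon)$ is diffeomorphic to $B^n$.
\end{theorem}

The regularity of the spheres follows with a few more lines. Below, $\delta_s$ denotes the dilations of the privileged coordinates.

\begin{theorem}[{\cite[Theorem~1.2]{RR}}]\label{thm:spheres}
Under the same assumption, each $S_{q_0}(\varepsilon)$ with $0<\varepsilon\leq\varepsilon_*$ is an embedded Lipschitz hypersurface. The rescaled spheres $\delta_{1/\varepsilon}S_{q_0}(\varepsilon)$ are bi-Lipschitz images of $S^{n-1}$, with constants independent of $\varepsilon$.
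\end{theorem}

\begin{remark}[Scope of the assumption]
The index condition is satisfied in step two, for medium-fat distributions, and when the nilpotent approximation has no nonconstant Goh minimizers. See \cite[Section~1]{RR} for these and further examples.
\end{remark}

Both theorems come from one formula. Let $\cE$ be the endpoint map from $q_0$, and put $\cE_s(u)=\delta_{1/s}\cE(su)$. We show that there are constants $a,K>0$ and a Euclidean sphere $\Sigma$ about the origin such that
\begin{equation}\label{eq:formula}
 d(q_0,\delta_s\theta)=s\min_{\|u\|\leq a}\bigl(\|u\|+K|\cE_s(u)-\theta|\bigr)
\end{equation}
for all $\theta\in\Sigma$ and all small $s>0$. The set of competitors does not depend on $(s,\theta)$, so the minimum is visibly Lipschitz in $(s,\theta)$. It is also bounded away from zero. Hence the distance increases strictly along the orbits of the dilations, and this determines the topology of the balls. To prove \eqref{eq:formula}, we observe that at a minimizer which misses the target $\theta$ the penalized cost is smooth, so it can simply be differentiated twice.

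\subsection{Relation to earlier work}
Two ideas are taken from \cite{RR}. The first is to deduce radial monotonicity from Lipschitz dependence on the blow-up parameter. The second is to contradict the index condition with a limit of normalized multipliers. For a fixed structure, results deriving Lipschitz continuity of the distance from index conditions are in \cite[Theorem~5.7]{AgrachevLee} and \cite[Theorem~12.11]{ABB}.

What changes is the route to the Lipschitz estimate, which takes up most of the proof in \cite{RR}. There, one bounds the proximal subdifferentials of the rescaled squared distances, converts this bound into a spatial estimate by two results of nonsmooth analysis, and treats the parameter in a further step. This relies on a localization lemma, on the uniform convergence of the rescaled distances, and on the $C^2$ convergence of the endpoint maps uniformly on balls of controls. None of these is used here. In addition, the correction of test vectors by which \cite{RR} handles the jump of $\ker\dd_u\cE_s$ at $s=0$ is replaced by the remark that a linear map $\R^{n+1}\to\R^n$ has a kernel.

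Exact penalties go back to Eremin and Zangwill; see \cite{Burke}. Obtaining multipliers of bounded index from penalized problems, by passing to the limit in the kernels of the differentials, is a method familiar from Arutyunov's work on abnormal extremal problems \cite{Arutyunov}. No result from these sources, or from \cite{RR}, enters the proofs below.

\section{Preliminaries}\label{sec:prelim}

Besides elementary analysis, we use only the textbook facts stated in Sections~\ref{sec:control} and~\ref{sec:privileged}.

\subsection{Controls and distance}\label{sec:control}

Let $H=L^2([0,1];\R^m)$, with norm $\|\cdot\|$. Euclidean norms are written $|\cdot|$, and $X_v=\sum_iv_iX_i$ for $v\in\R^m$. The endpoint map sends $u\in H$ to $\cE(u)=\gamma(1)$, where $\dot\gamma=X_u(\gamma)$ and $\gamma(0)=q_0$, provided $\gamma$ exists on $[0,1]$. One has
\begin{equation}\label{eq:distance}
 d(q_0,q)=\inf\{\|u\|:\cE(u)=q\}.
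\end{equation}
We call a control \emph{minimizing} if it attains this infimum. Such controls are exactly the least-norm controls of the length-minimizers parametrized with constant speed. The Chow--Rashevskii theorem states that $d$ is finite and that its topology is that of $M$. For all this see \cite[Chapter~3]{ABB}.

\subsection{Privileged coordinates and nilpotent approximation}\label{sec:privileged}

The privileged coordinates identify a neighborhood of $q_0$ with a neighborhood of $0\in\R^n$. They come with integer weights $w_1,\ldots,w_n\geq1$ and dilations
\[
 \delta_sz=(s^{w_1}z_1,\ldots,s^{w_n}z_n),\qquad s\in\R.
\]
The monomial $z^\alpha$ has weighted degree $\sum_l\alpha_lw_l$. The nilpotent approximation $\widehat X_1,\ldots,\widehat X_m$ is a family of polynomial vector fields on $\R^n$ with the following properties \cite[Section~5]{Bellaiche}.
\begin{enumerate}[label=\textup{(N\arabic*)}]
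\item\label{N1} In the Taylor series at $0$ of the $l$-th component $X_{i,l}$ of $X_i$, all monomials have weighted degree at least $w_l-1$. The terms of degree $w_l-1$ add up to $\widehat X_{i,l}$.
\item\label{N2} The family $\widehat X_1,\ldots,\widehat X_m$ is bracket-generating on $\R^n$.
\end{enumerate}
Let $\widehat\cE$ be the endpoint map of this family from $0$, and let $\widehat d(z)$ be the corresponding distance from $0$ to $z$. By \ref{N2}, Section~\ref{sec:control} applies to it. In particular, $\widehat d$ is continuous.

\subsection{Morse index and corank}

Let $u$ be a minimizing control of the nilpotent approximation. Its \emph{corank} $k$ is the codimension of $\im\dd_u\widehat\cE$ in $\R^n$, and $u$ is \emph{abnormal} if $k\geq1$. In that case its \emph{Morse index} \cite{AS} is the minimum, over the nonzero $\lambda\perp\im\dd_u\widehat\cE$, of the negative index of the quadratic form
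\[
 q_\lambda(v)=\langle\lambda,\dd_u^2\widehat\cE[v,v]\rangle,\qquad v\in\ker\dd_u\widehat\cE.
\]
The assumption of Theorem~\ref{thm:main} therefore reads as follows.
\begin{enumerate}[label=\textup{(H)}]
\item\label{H} If $u$ is minimizing with corank $k$, $\widehat\cE(u)\neq0$, and $0\neq\lambda\perp\im\dd_u\widehat\cE$, then $q_\lambda$ is negative definite on some $(k+1)$-dimensional subspace of $\ker\dd_u\widehat\cE$.
\end{enumerate}

\subsection{Rescaled endpoint maps}

Fix a ball $\Omega=\{|z|\leq R\}$ inside the chart, and note that $\delta_s\Omega\subset\Omega$ for $|s|\leq1$. By \ref{N1}, the expansion of $X_{i,l}(\delta_sz)$ in powers of $s$ begins with $s^{w_l-1}\widehat X_{i,l}(z)$. So, by Taylor's formula with integral remainder, the fields $X_i^s$ with components
\[
 X^s_{i,l}(z)=s^{1-w_l}X_{i,l}(\delta_sz)
\]
extend smoothly to all $(s,z)\in[-1,1]\times\Omega$, with $X_i^0=\widehat X_i$. Choose $\Lambda>0$ such that $|X_v^s(z)|\leq\Lambda|v|$ on this set, and put
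\[
 a=R/(2\Lambda),\qquad H_a=\{u\in H:\|u\|\leq a\}.
\]
Let $|s|<1$ and $\|u\|<2a$. The solution of $\dot\gamma=X_u^s(\gamma)$, $\gamma(0)=0$, satisfies $|\gamma|\leq\Lambda\|u\|<R$, so it exists on $[0,1]$. Denote it by $\gamma_u^s$, and set $\cE_s(u)=\gamma_u^s(1)$. Then $\cE_0(u)=\widehat\cE(u)$. Since $\delta_s\gamma_u^s$ is the trajectory of the original system with control $su$, we also have
\begin{equation}\label{eq:scaling}
 \cE(su)=\delta_s\cE_s(u),\qquad |\cE_s(u)|\leq\Lambda\|u\|.
\end{equation}

The next lemma is the usual dependence of solutions of ODEs on their data.

\begin{lemma}\label{lem:ode}
The maps $\cE_s$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(s,u)\mapsto\cE_s(u)$ is smooth on $\{|s|<1,\ \|u\|<2a\}$.
\item There is $C>0$ such that $|\cE_s(u)-\cE_t(u)|\leq C|s-t|$ for all $u\in H_a$ and $s,t\in(-1,1)$.
\item If $u_j\rightharpoonup u$ weakly in $H_a$, then $\cE_s(u_j)\to\cE_s(u)$ for each $s$.
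\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\gamma_u^s$ is the unique zero in $C([0,1];\operatorname{int}\Omega)$ of
\[
 G(s,u,\gamma)=\gamma-\int_0^{\,\cdot}X^s_{u(\tau)}(\gamma(\tau))\,\dd\tau.
\]
The map $G$ is smooth, because the integral is a bounded bilinear function of $u$ and of the curves $X_i^s\circ\gamma$. Its differential in $\gamma$ is the identity minus a Volterra operator, and so is invertible. The implicit function theorem gives (i).

For some $L$ we have $|X_v^s(z)-X_v^t(z')|\leq L|v|(|s-t|+|z-z'|)$. Gronwall's inequality, applied to $|s-t|+|\gamma_u^s-\gamma_u^t|$, gives (ii) with $C=e^{La}$.

In (iii), the curves $\gamma^s_{u_j}$ are uniformly $\frac12$-H\"older and lie in $\{|z|\leq R/2\}$. By the Arzel\`a--Ascoli theorem, each subsequence has a further subsequence converging uniformly to some $\gamma$. Weak convergence of the controls gives $G(s,u,\gamma)=0$, so $\gamma=\gamma_u^s$.
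\end{proof}

\section{Exact penalization of the endpoint constraint}\label{sec:penalty}

As $\widehat d$ is continuous and vanishes at $0$, we can fix $\sigma>0$ such that
\[
 \widehat d<a\quad\text{on}\quad\Sigma=\{\theta\in\R^n:|\theta|=\sigma\}.
\]
For $K>0$, $0\leq s<1$ and $\theta\in\Sigma$, define the penalized cost
\[
 P_{K,s,\theta}(u)=\|u\|+K|\cE_s(u)-\theta|,\qquad u\in H_a.
\]
It attains its minimum: $H_a$ is weakly sequentially compact, and $P_{K,s,\theta}$ is weakly sequentially lower semicontinuous by Lemma~\ref{lem:ode}(iii).

\begin{proposition}[The penalty is exact]\label{prop:exact}
Assume \ref{H}. There is $K\geq2$ such that, for all $s\in[0,K^{-2}]$ and $\theta\in\Sigma$, every minimizer $u$ of $P_{K,s,\theta}$ satisfies $\cE_s(u)=\theta$.
\end{proposition}

\begin{proof}
If not, for each integer $j\geq2$ there are $s_j\in[0,j^{-2}]$, $\theta_j\in\Sigma$ and a minimizer $u_j$ of $P_{j,s_j,\theta_j}$ such that
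\[
 e_j:=\cE_{s_j}(u_j)-\theta_j\neq0.
\]
Put $\lambda_j=e_j/|e_j|$. Along a subsequence, $\theta_j\to\theta\in\Sigma$, $u_j\rightharpoonup u\in H_a$ and $\lambda_j\to\lambda$, with $|\lambda|=1$.

\smallskip
\emph{1. The limit control is minimizing.}
Any $w\in H_a$ with $\cE_0(w)=\theta_j$ has penalized cost at most $\|w\|+jCs_j$, by Lemma~\ref{lem:ode}(ii). Since $\widehat d(\theta_j)<a$, the infimum of $\|w\|$ over these controls is $\widehat d(\theta_j)$. Therefore
\begin{equation}\label{eq:comparison}
 \|u_j\|+j|e_j|\leq\widehat d(\theta_j)+C/j.
\end{equation}
In particular $e_j\to0$, and Lemma~\ref{lem:ode}(ii)--(iii) gives $\cE_0(u)=\theta$. Using \eqref{eq:comparison} again,
\[
 \widehat d(\theta)\leq\|u\|\leq\liminf_j\|u_j\|\leq\limsup_j\|u_j\|\leq\widehat d(\theta).
\]
Thus $u$ is minimizing for the nilpotent approximation and $0<\|u\|<a$. The norms converge, so $u_j\to u$ strongly. By Lemma~\ref{lem:ode}(i),
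\[
 A_j:=\dd_{u_j}\cE_{s_j}\to A:=\dd_u\widehat\cE,\qquad
 Q_j:=\dd^2_{u_j}\cE_{s_j}\to Q:=\dd^2_u\widehat\cE
\]
in operator norm.

\smallskip
\emph{2. First and second derivatives.}
Fix $j$ so large that $0<\|u_j\|<a$, and let $v\in H$. The function
\[
 g(t)=\tfrac1j\|u_j+tv\|+|\cE_{s_j}(u_j+tv)-\theta_j|
\]
has a local minimum at $t=0$. It is smooth there because $u_j\neq0$ and $e_j\neq0$. The equation $g'(0)=0$ gives $|\langle\lambda_j,A_jv\rangle|\leq\|v\|/j$. Letting $j\to\infty$, we obtain $\lambda\perp\im A$.

Now let $v\in\ker A_j$. As $t\to0$, the second term of $g$ equals
\[
 \bigl|e_j+\tfrac{t^2}2Q_j[v,v]+o(t^2)\bigr|
 =|e_j|+\tfrac{t^2}2\langle\lambda_j,Q_j[v,v]\rangle+o(t^2).
\]
The second derivative of $\|u_j+tv\|$ at $t=0$ is at most $\|v\|^2/\|u_j\|$. Hence $g''(0)\geq0$ yields
\begin{equation}\label{eq:second}
 \langle\lambda_j,Q_j[v,v]\rangle\geq-\frac{\|v\|^2}{j\|u_j\|},\qquad v\in\ker A_j.
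\end{equation}

\smallskip
\emph{3. A dimension count.}
Let $k$ be the corank of $u$. By \ref{H}, the form $q_\lambda$ is negative definite on a subspace $W\subset\ker A$ of dimension $k+1$. Let $Y$ be a complement of $\ker A$ in $H$, so that $\dim Y=n-k$, and put $V=W\oplus Y$. Then
\[
 \dim V=n+1,\qquad V\cap\ker A=W.
\]
Each $A_j$ takes values in $\R^n$, so it annihilates some unit vector $v_j\in V$. A subsequence of $(v_j)$ converges to a unit vector $v\in V$ with $Av=0$. Thus $v\in W$, and $q_\lambda(v)<0$. But \eqref{eq:second}, applied to $v_j$, gives $q_\lambda(v)\geq0$ in the limit. This is a contradiction.
\end{proof}

From now on we assume \ref{H} and fix $K$ as in the proposition. We set $c=\sigma/\Lambda$ and
\[
 \rho(s,\theta)=\min_{H_a}P_{K,s,\theta},\qquad (s,\theta)\in[0,K^{-2}]\times\Sigma.
\]

\begin{corollary}[Lipschitz estimate]\label{cor:lip}
For $s,t\in[0,K^{-2}]$ and $\theta,\eta\in\Sigma$,
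\begin{gather}
 d(q_0,\delta_s\theta)=s\rho(s,\theta),\qquad c\leq\rho(s,\theta)\leq a,\label{eq:rho}\\
 |\rho(s,\theta)-\rho(t,\eta)|\leq KC|s-t|+K|\theta-\eta|.\label{eq:lip}
\end{gather}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ode}(ii), the bound \eqref{eq:lip} holds for $P_{K,s,\theta}(u)$ with $u$ fixed. Hence it holds for the minimum over $u$.

Let $u$ minimize $P_{K,s,\theta}$. Then $\cE_s(u)=\theta$ and $\rho(s,\theta)=\|u\|\leq a$. By \eqref{eq:scaling}, $\|u\|\geq c$ and $\cE(su)=\delta_s\theta$, so $d(q_0,\delta_s\theta)\leq s\|u\|$. Suppose this inequality is strict. Then $s>0$, and \eqref{eq:distance} provides $w$ with $\|w\|<\|u\|$ and $\cE(sw)=\delta_s\theta$. By \eqref{eq:scaling} we get $\cE_s(w)=\theta$, so $w$ has smaller penalized cost than $u$, which is absurd.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

For $z\neq0$, the function $s\mapsto|\delta_sz|$ has positive derivative on $(0,\infty)$ and runs from $0$ to $\infty$. Hence the polar map $(s,\theta)\mapsto\delta_s\theta$ is a diffeomorphism from $(0,\infty)\times\Sigma$ onto $\R^n\setminus\{0\}$. The open balls will be handled by the following classical fact, whose proof is in Appendix~\ref{app:star}.

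\begin{lemma}\label{lem:star}
Let $D\subset\R^n$ be nonempty, bounded and open, with $\delta_tD\subset D$ for all $t\in[0,1]$. Then $D$ is diffeomorphic to $\R^n$.
\end{lemma}

\subsection*{Proof of Theorem~\ref{thm:main}}
Choose $s_*\in(0,K^{-2}]$ with $KCs_*\leq c/2$, and write $f(s,\theta)=d(q_0,\delta_s\theta)$. For $0\leq t<s\leq s_*$, Corollary~\ref{cor:lip} gives
\begin{equation}\label{eq:monotone}
 f(s,\theta)-f(t,\theta)=(s-t)\rho(s,\theta)+t\bigl(\rho(s,\theta)-\rho(t,\theta)\bigr)\geq\frac c2\,(s-t).
\end{equation}
The set $N=\{\delta_s\theta:0\leq s\leq s_*,\ \theta\in\Sigma\}$ is a compact neighborhood of $q_0$. Since $d$ induces the manifold topology, we can choose $\varepsilon_*\in(0,cs_*)$ with $\overline B_{q_0}(\varepsilon_*)\subset N$. Define
\[
 h:N\to\R^n,\qquad h(\delta_s\theta)=f(s,\theta)\,\frac{\theta}{|\theta|}.
\]
Then $|h|=d(q_0,\cdot)$, so $h$ is continuous at the origin as well as away from it. It is injective by \eqref{eq:monotone}. Its image contains $\varepsilon_*\overline B^n$, because $f(\cdot,\theta)$ is continuous, $f(0,\theta)=0$ and $f(s_*,\theta)\geq cs_*>\varepsilon_*$. By compactness, $h$ is a homeomorphism onto its image. So, for each $0<\varepsilon\leq\varepsilon_*$, the map $h/\varepsilon$ restricts to a homeomorphism of pairs
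\[
 \bigl(\overline B_{q_0}(\varepsilon),S_{q_0}(\varepsilon)\bigr)\longrightarrow\bigl(\overline B^n,S^{n-1}\bigr).
\]
Finally, \eqref{eq:monotone} shows that the open set $B_{q_0}(\varepsilon)\subset N$ is mapped into itself by $\delta_t$ for $t\in[0,1]$. By Lemma~\ref{lem:star} it is diffeomorphic to $\R^n$, hence to $B^n$. \hfill\qed

\subsection*{Proof of Theorem~\ref{thm:spheres}}
Let $s_\varepsilon(\theta)$ be the unique $s\in(0,s_*)$ with $f(s,\theta)=\varepsilon$. By \eqref{eq:rho}, the function $r_\varepsilon=s_\varepsilon/\varepsilon$ takes values in $[1/a,1/c]$. For $s=s_\varepsilon(\theta)$ and $t=s_\varepsilon(\eta)$, the estimates \eqref{eq:monotone} and \eqref{eq:lip} give
\[
 \frac c2\,|s-t|\leq|f(s,\theta)-f(t,\theta)|=|f(t,\eta)-f(t,\theta)|\leq tK|\theta-\eta|\leq\frac{\varepsilon K}{c}\,|\theta-\eta|.
\]
Thus $r_\varepsilon$ is $2K/c^2$-Lipschitz. The set $\delta_{1/\varepsilon}S_{q_0}(\varepsilon)$ is the image of the graph of $r_\varepsilon$ under the polar map. That map is a diffeomorphism, and so it is bi-Lipschitz on the fixed compact set $[1/a,1/c]\times\Sigma$. Both assertions follow. \hfill\qed

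\appendix

\section{Open sets invariant under contracting dilations}\label{app:star}

We use the standard flow argument that identifies the basin of a sink with $\R^n$.

\subsection*{Proof of Lemma~\ref{lem:star}}
Note that $0\in D$. Take a smooth function $\varphi\geq0$ on $\R^n$ with $\{\varphi>0\}=D$ and $\varphi=1$ on a Euclidean open ball $O$ centered at $0$. Let $Z=\sum_lw_lz_l\partial_{z_l}$, whose flow is $\delta_{e^t}$. The field $\varphi Z$ has compact support and vanishes outside $D$, so its flow $\psi_t$ is complete and preserves $D$.

For $z\in D$, the function $\varphi$ has a positive minimum on the compact arc $\{\delta_rz:0\leq r\leq1\}\subset D$. Hence $\psi_{-t}(z)\to0$ as $t\to\infty$. For $t\geq0$, moreover, $\psi_{-t}$ coincides with $\delta_{e^{-t}}$ on $O$ and maps $O$ into itself. It follows that the diffeomorphisms
\[
 \delta_{e^t}\circ\psi_{-t}:\psi_t(O)\longrightarrow\delta_{e^t}(O),\qquad t\geq0,
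\]
extend one another as $t$ increases. Their domains exhaust $D$ and their images exhaust $\R^n$, so together they form a diffeomorphism $D\to\R^n$. \hfill\qed

\end{document}
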